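\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\lb}{\mathfrak{b}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\lh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bF}{\overline{\mathcal{F}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem*{plainthm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title[Spaces of Stokes Data are Quasi-Hamiltonian]
{A Short Proof that Spaces of Stokes Data\\ are Quasi-Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch showed that the framed Stokes data of generic meromorphic
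connections on a disc form a complex quasi-Hamiltonian space. We give a
short, self-contained proof, for every connected complex reductive group
and every pole order $k\ge2$. One summation by parts in the two-form yields
the moment map conditions and splits the equations for its kernel into
conditions on neighbouring terms. These are solved by intersecting opposite
Borel subalgebras.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of group valued moment maps \cite{AMM}, symplectic moduli
spaces of flat connections are assembled from conjugacy classes and doubles.
Boalch \cite{B07} supplied a further building block for each pole order
$k\ge2$, and so obtained the symplectic structures on spaces of monodromy
and Stokes data by finite dimensional means.

This note gives a short proof of the theorem on which his construction
rests. Let $G$ be a connected complex reductive group, with opposite Borel
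subgroups $B_\pm=TU_\pm$, where $T$ is a maximal torus and $U_\pm$ are the
unipotent radicals. Fix $k\ge2$, put $r=k-1$ and $n=2r$, and let
$$\wt\cC=G\times(U_+\times U_-)^r\times\lt .$$
Its points are written $(C,S_1,\ldots,S_n,\Lambda)$, with $S_j\in U_+$ for
odd $j$ and $S_j\in U_-$ for even $j$. Set
$\epsilon=e^{2\pi i\Lambda/n}$ and define maps $\wt\cC\to G$ by
$D_0=E_0=C$ and, for $1\le j\le r$,
$$D_j=\epsilon^{-j}S_{n+1-j}^{-1}\cdots S_{n-1}^{-1}S_n^{-1}C,\qquad
E_j=\epsilon^{j-n}S_j\cdots S_2S_1\epsilon^nC .$$

\begin{plainthm}[Boalch \cite{B07}]
Let $(g,t)\in G\times T$ act on $\wt\cC$ by $C\mapsto tCg^{-1}$,
$S_j\mapsto tS_jt^{-1}$, $\Lambda\mapsto\Lambda$, and put
\begin{gather*}
\mu=C^{-1}S_n\cdots S_1e^{2\pi i\Lambda}C=D_r^{-1}E_r,\\
\omega=\frac12(D_r^*\ov\theta,E_r^*\ov\theta)+\frac12\sum_{j=1}^r
\Bigl((D_j^*\theta,D_{j-1}^*\theta)-(E_j^*\theta,E_{j-1}^*\theta)\Bigr).
\end{gather*}

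\noindent{\rm1).} The two-form $\omega$ and the moment map
$(\mu,e^{-2\pi i\Lambda})$ make $\wt\cC$ a complex quasi-Hamiltonian
$G\times T$-space.

\noindent{\rm2).} For every fixed $\Lambda\in\lt$, both $\omega$ and $\mu$
descend to
$$\cC=(\wt\cC\vert_\Lambda)/T\cong(G\times(U_+\times U_-)^r)/T$$
and make it a complex quasi-Hamiltonian $G$-space.
\end{plainthm}

The difficult axiom is the one prescribing the kernel of $\omega$. In
\cite{B07} the form is expanded in the Maurer--Cartan forms of the separate
factors of $\mu$. This couples each factor to all the others, and the
resulting linear system is solved by elimination in an appendix. The theorem
was later extended, again by direct computation, to parabolic subgroups
(\cite{B09} for $k=2$, \cite{B14} Theorem 3.1 for all $k$) and to twisted
Stokes data \cite{BY}. Another route is due to Li-Bland and \v Severa
\cite{LS1,LS2}, who obtain these spaces from flat connections on quilted
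surfaces by general reduction theorems in quasi-Poisson and Dirac geometry.

The proof below does not expand $\omega$, needs no induction on $k$, and
quotes no theorem of quasi-Hamiltonian or Dirac geometry. We arrange the
$D_j$ and $E_j$ in a single chain and sum by parts once (Lemma
\ref{lem: parts}). Both moment map conditions can be read off from the
result. So can the kernel: the sum and the difference of two consecutive
components of a null vector lie in a Borel subalgebra, hence so do the
components themselves, and as the Borels alternate every component lies in
$\lt$. This settles parts 1) and 2) together.

Several ingredients come from earlier work. The two-form appears as a sum
along a chain in \cite{LS2}, where it is computed from a triangulation, and
Lemma \ref{lem: parts} may be read as the moment map condition for a polygon
framed at each vertex (cf.\ \cite{LS2,Mein}). The principle that transverse
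boundary conditions on adjacent edges give nondegeneracy is in \v Severa's
paper \cite{Sev}, where it follows from Poincar\'e--Verdier duality. Our
computation of $d\omega$ is the usual cocycle identity for the canonical
three-form (cf.\ \cite{AMM,B07,Sev}). The step of passing to vectors killed
by $d\mu$ is known from \cite{ABM} Remark 5.3 and is used in
\cite{B09,B14}. What we add is the observation that the summation by parts
decouples the kernel equations, so that neither the elimination nor the
general theory is required.

\section*{Notation/Conventions}

Signs are as in \cite{B07}. We fix a nondegenerate invariant symmetric
bilinear form $(\,,)$ on $\g$, and give $\lt$ its restriction. For
$\g$-valued one-forms,
$$(\cA,\cB)(X,Y)=(\cA(X),\cB(Y))-(\cA(Y),\cB(X)),$$
and the three-form $(\cA_1\cA_2\cA_3):=\frac12(\cA_1,[\cA_2,\cA_3])$ is
symmetric in its three arguments. The Maurer--Cartan forms
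$\theta=g^{-1}dg$ and $\ov\theta=(dg)g^{-1}$ satisfy
$d\theta=-\frac12[\theta,\theta]$ and
$d\ov\theta=\frac12[\ov\theta,\ov\theta]$, and we put
$\eta=\frac16(\theta^3)=\frac16(\ov\theta{}^3)$. A Lie algebra element $W$
generates the vector field
$(v_W)_p=-\frac{d}{ds}(e^{sW}\cdot p)\vert_{s=0}$.

From Lie theory we use only the following. One has
$\lb_\pm=\lt\oplus\lu_\pm$, $\lb_+\cap\lb_-=\lt$ and
$\lu_\pm^\perp=\lb_\pm$, and $B_\pm$ acts trivially on $\lb_\pm/\lu_\pm$.
Consequently $(\,,)$ is nondegenerate on $\lt$, and $\eta$ restricts to zero
on $B_\pm$ because $[\lb_\pm,\lb_\pm]\subset\lu_\pm$.

\section{Quasi-Hamiltonian Axioms}

\begin{defn}[\cite{AMM,B07}]
Let $M$ be a complex $G$-manifold, $\omega$ an invariant holomorphic
two-form on $M$, and $\mu:M\to G$ a holomorphic map which is equivariant for
conjugation. These form a {\em complex quasi-Hamiltonian $G$-space} when

\smallskip
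\noindent(QH1).\quad $d\omega=\mu^*\eta$;

\noindent(QH2).\quad
$2\omega(v_W,\cdot\,)=(\mu^*\theta+\mu^*\ov\theta,W)$ for every $W\in\g$;

\noindent(QH3).\quad at every $p\in M$, $\ker\omega_p$ is equal to
$$K_p:=\{(v_W)_p\ \vert\ W\in\g,\ \Ad_{\mu(p)}W=-W\}.$$
\end{defn}

Since $\mu^*\ov\theta=\Ad_\mu\mu^*\theta$, the right-hand side of (QH2) is
$(\mu^*\theta,W+\Ad_\mu^{-1}W)$. Thus (QH2) already implies
$K_p\subset\ker\omega_p$.

For $G\times T$ with moment map $(\mu,e^{-2\pi i\Lambda})$, the abelian
factor $T$ contributes nothing to the three-form or to $K_p$. So the axioms
to be checked on $\wt\cC$ are (QH1)--(QH3) exactly as written above, together
with the moment map condition for $T$:
\begin{equation}\label{eq: T moment}
\omega(v_Z,\cdot\,)=-2\pi i\,(Z,d\Lambda)\qquad\text{for every }Z\in\lt.
\end{equation}

\section{Summation by Parts}

List the maps $D_j,E_j$ as one chain
$$(F_0,F_1,\ldots,F_n):=(D_r,\ldots,D_1,C,E_1,\ldots,E_r)$$
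and write $\cF_j=F_j^*\theta$, $\bF_j=F_j^*\ov\theta$. Then $(g,t)$ acts by
$F_j\mapsto tF_jg^{-1}$, and
\begin{equation}\label{eq: chain}
\mu=F_0^{-1}F_n,\qquad
2\omega=(\bF_0,\bF_n)+\sum_{j=1}^n(\cF_{j-1},\cF_j).
\end{equation}
In particular $\omega$ is invariant and the moment map is equivariant.

For $1\le j\le n$ let $b_j=F_jF_{j-1}^{-1}$ and $\beta_j=b_j^*\ov\theta$.
Differentiating $b_j$ and $\mu$ gives
\begin{gather}
\beta_j=\Ad_{F_j}(\cF_j-\cF_{j-1})=\bF_j-\Ad_{b_j}\bF_{j-1},
\label{eq: db}\\
\bF_n-\bF_0=\Ad_{F_n}\mu^*\theta=\Ad_{F_0}\mu^*\ov\theta.
\label{eq: dmu}
\end{gather}
By definition $D_{j-1}D_j^{-1}=\epsilon^{1-j}S_{n+1-j}\epsilon^j$ and
$E_jE_{j-1}^{-1}=\epsilon^{j-n}S_j\epsilon^{n+1-j}$. Hence
$b_j=u_j\epsilon$, where $u_1,\ldots,u_n$ are the conjugates of
$S_{r+1},\ldots,S_n,S_1,\ldots,S_r$ by certain powers of $\epsilon$.
Accordingly let $(U_j,B_j)$ be $(U_+,B_+)$ if $j+r$ is odd and $(U_-,B_-)$
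otherwise. Then $b_j\in B_j$, and
\begin{equation}\label{eq: coords}
(C,u_1,\ldots,u_n,\Lambda):\wt\cC\to G\times U_1\times\cdots\times U_n
\times\lt
\end{equation}
is an isomorphism. Consecutive Borels $B_j,B_{j+1}$ are opposite, and since
$n$ is even so are $B_n,B_1$.

\begin{lem}\label{lem: parts}
Let $X$ be a tangent vector to $\wt\cC$ and put $\xi_j=\bF_j(X)$. Then
\begin{equation}\label{eq: parts}
\boxed{\ 2\omega(X,\cdot\,)=
\sum_{j=1}^n(\xi_j+\Ad_{b_j}\xi_{j-1},\beta_j)
-(\xi_n-\xi_0,\bF_n+\bF_0).\ }
\end{equation}
\end{lem}

\begin{proof}
Put $x_j=\cF_j(X)$. Conjugating the $j$th summand by $F_j^{-1}$ and using
\eqref{eq: db}, the right-hand side becomes
$$\sum_{j=1}^n(x_j+x_{j-1},\cF_j-\cF_{j-1})-(\xi_n-\xi_0,\bF_n+\bF_0).$$
The terms with two equal indices cancel: those in the sum telescope to
$(x_n,\cF_n)-(x_0,\cF_0)$, and $(x_j,\cF_j)=(\xi_j,\bF_j)$. What remains is
$$\sum_{j=1}^n\bigl((x_{j-1},\cF_j)-(x_j,\cF_{j-1})\bigr)
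+(\xi_0,\bF_n)-(\xi_n,\bF_0),$$
which is $2\omega(X,\cdot\,)$ by \eqref{eq: chain}.
\end{proof}

\begin{proof}[Proof of (QH1)]
Expand the cubes of \eqref{eq: dmu} and \eqref{eq: db}. By the
Maurer--Cartan equations the mixed terms are exact:
\begin{align*}
6\mu^*\eta&=((\bF_n-\bF_0)^3)=(\cF_n^3)-(\cF_0^3)+3\,d(\bF_0,\bF_n),\\
6b_j^*\eta&=((\cF_j-\cF_{j-1})^3)
=(\cF_j^3)-(\cF_{j-1}^3)-3\,d(\cF_{j-1},\cF_j).
\end{align*}
Subtracting the second line, summed over $j$, from the first gives
$d\omega=\mu^*\eta-\sum_jb_j^*\eta$. Each $b_j^*\eta$ is zero because $b_j$
takes values in $B_j$.
\end{proof}

\begin{proof}[Proof of (QH2) and \eqref{eq: T moment}]
If $W\in\g$ then $\beta_j(v_W)=0$ and $\bF_j(v_W)=\Ad_{F_j}W$. Evaluating
\eqref{eq: parts} on $v_W$ and using \eqref{eq: dmu},
$$2\omega(v_W,X)=(\xi_n-\xi_0,\Ad_{F_n}W+\Ad_{F_0}W)
=(\mu^*\theta(X)+\mu^*\ov\theta(X),W).$$
If $Z\in\lt$, take $X=v_Z$ in \eqref{eq: parts}. Every $\xi_j$ equals $-Z$, so
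\begin{equation}\label{eq: vZ}
2\omega(v_Z,\cdot\,)=-\sum_{j=1}^n(Z+\Ad_{b_j}Z,\beta_j).
\end{equation}
Both entries of the $j$th pairing lie in $\lb_j$, so only their classes
modulo $\lu_j$ matter. These are $2Z$ and $\frac{2\pi i}{n}d\Lambda$, and
\eqref{eq: T moment} follows.
\end{proof}

\section{The Kernel}

Fix $p\in\wt\cC$ and let $N=\ker d\Lambda_p$ be the tangent space to
$\wt\cC\vert_\Lambda$ at $p$. It contains the vectors $v_W$ ($W\in\g$) and
$v_Z$ ($Z\in\lt$).

\begin{prop}\label{prop: kernel}
The kernel of $\omega\vert_N$ is $K_p+\{v_Z\ \vert\ Z\in\lt\}$.
\end{prop}

\begin{proof}
This subspace lies in the kernel by (QH2) and \eqref{eq: T moment}.
Conversely let $X\in N$ satisfy $\omega(X,N)=0$, and put
$W=\frac12\mu^*\theta(X)$. As $X$ is $\omega$-orthogonal to the $G$-orbit,
(QH2) gives $W+\Ad_\mu W=0$. Thus $v_W\in K_p$, and
$\mu^*\theta(v_W)=W-\Ad_\mu^{-1}W=2W$ by \eqref{eq: dmu}. Replacing $X$ by
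$X-v_W$ we may therefore assume $\mu^*\theta(X)=0$, that is $\xi_n=\xi_0$.

The last term of \eqref{eq: parts} now vanishes. On $N$ we have
$\beta_j=u_j^*\ov\theta$, so by \eqref{eq: coords} the map
$(\beta_1,\ldots,\beta_n)$ takes $N$ onto $\lu_1\times\cdots\times\lu_n$.
Hence for each $j$, by \eqref{eq: parts} and \eqref{eq: db} respectively,
\begin{equation}\label{eq: sum diff}
\xi_j+\Ad_{b_j}\xi_{j-1}\in\lu_j^\perp=\lb_j,\qquad
\xi_j-\Ad_{b_j}\xi_{j-1}\in\lu_j.
\end{equation}
Adding and subtracting shows that $\xi_j$ and $\xi_{j-1}$ both lie in
$\lb_j$. So every $\xi_j$, including $\xi_0=\xi_n$, lies in two opposite
Borel subalgebras, and hence in $\lt$. The second relation in
\eqref{eq: sum diff} then says $\xi_j-\xi_{j-1}\in\lt\cap\lu_j=0$. Call the
common value $-Z$. Then $X-v_Z$ is killed by $d\Lambda$ and by every $dF_j$,
so $X=v_Z$ by \eqref{eq: coords}.
\end{proof}

\begin{proof}[Proof of the Theorem]
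1). Only the inclusion $\ker\omega_p\subset K_p$ remains. Let
$X\in\ker\omega_p$. By \eqref{eq: T moment}, $X\in N$, so
$X\in K_p+v_Z$ for some $Z\in\lt$. Then $v_Z\in\ker\omega_p$, and
\eqref{eq: T moment} forces $Z=0$ since $d\Lambda_p$ is onto $\lt$.

2). The torus acts by left translation on the factor $G$, so $\cC$ is a
complex manifold, namely a bundle over $T\backslash G$ with fibre
$(U_+\times U_-)^r$. The restriction of $\omega$ to $\wt\cC\vert_\Lambda$ is
$T$-invariant, and is killed by each $v_Z$ by \eqref{eq: T moment}. So it
descends to $\cC$, as do $\mu$ and the $G$-action. Axioms (QH1) and (QH2)
hold on $\cC$ because they hold after pulling back along the surjective
submersion $\wt\cC\vert_\Lambda\to\cC$. The tangent space to $\cC$ is
$N/\{v_Z\ \vert\ Z\in\lt\}$, so (QH3) is Proposition \ref{prop: kernel}.
\end{proof}

\begin{rmk}
The same argument proves the parabolic version, \cite{B14} Theorem 3.1.
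Replace $B_\pm=TU_\pm$ by opposite parabolics $HU_\pm$ with common Levi
subgroup $H$, and $\Lambda$ by $h\in H$, on which $H$ acts by conjugation.
Put $F_j=S_j\cdots S_1C$ for $j<n$ and $F_n=hS_n\cdots S_1C$, and define
$\mu,\omega$ by \eqref{eq: chain}, as in \cite{LS2}. Now $b_j=S_j$ for $j<n$
and $b_n=hS_n$, so only $b_n$ contributes to $\sum b_j^*\eta$ and to
\eqref{eq: vZ}:
$$d\omega=\mu^*\eta-h^*\eta,\qquad
2\omega(v_Z,\cdot\,)=-(Z+\Ad_hZ,h^*\ov\theta)\quad(Z\in\lh).$$
With the unchanged computation for $G$, these are (QH1) and (QH2) for the
moment map $(\mu,h^{-1})$. If $X$ is killed by $\omega$, $d\mu$ and $dh$,
then \eqref{eq: sum diff} gives $X=v_Z$ with $Z\in\lh$ and $\Ad_hZ=Z$, and
the last display forces $Z=0$. This is (QH3) in the form adopted in
\cite{B14}.
\end{rmk}

\end{document}
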